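\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\swapnumbers
\newtheorem{lma}[equation]{Lemma}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\Om}{\Omega}
\newcommand{\Lam}{\Lambda}
\newcommand{\lam}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\gam}{\gamma}
\newcommand{\sig}{\sigma}
\newcommand{\veps}{\varepsilon}
\newcommand{\sm}{\setminus}

\begin{document}
\title[Sharp Constants for Quasi-Geodesics]{Sharp Constants for Hyperbolic and\\ Quasihyperbolic Quasi-Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buckley and Herron showed that the hyperbolic and quasihyperbolic metrics of a plane domain have the same quasi-geodesics. Their constants are doubly exponential in the chordarc constant $\Lam$. We find the true growth of the best constants, including the leading coefficients. It is $\frac{\pi}{4}\Lam^2$ in one direction and $\pi\Lam^2\log\log\Lam/\log\Lam$ in the other. For geodesics we obtain the constants $61$ and $35$.
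\end{abstract}
\maketitle

\section{Introduction}\label{S:Intro}

Let $\Om\subset\C$ be a domain whose complement has at least two points. We write $\lam\,ds$ for its hyperbolic metric, of curvature $-1$, and $\del^{-1}ds$ for its quasihyperbolic metric, where $\del(z)$ is the Euclidean distance from $z$ to $\partial\Om$. The corresponding distances are $h$ and $k$, and the corresponding lengths are $\ell_h$ and $\ell_k$. For $g\in\{h,k\}$, a path is \emph{$\Lam$-chordarc} for $g$ if the $g$-length of each subpath is at most $\Lam$ times the $g$-distance between its endpoints. Geodesics are the case $\Lam=1$.

One always has $h\le2k$, but a reverse inequality requires a uniformly perfect complement \cite{BP78}. Even so, Buckley and Herron \cite[Theorem~A]{BH20} proved that the two metrics have the same chordarc paths, with constants independent of $\Om$. To state their theorem, let $H(\Lam)$ and $K(\Lam)$ be the least numbers such that, in every $\Om$ and for all $a,b\in\Om$,
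\begin{align*}
 \ell_h(\gam)&\le H(\Lam)\,h(a,b) &&\text{for each quasihyperbolic $\Lam$-chordarc path $\gam$ from $a$ to $b$,}\\
 \ell_k(\gam)&\le K(\Lam)\,k(a,b) &&\text{for each hyperbolic $\Lam$-chordarc path $\gam$ from $a$ to $b$.}
\end{align*}
The theorem says that these numbers are finite. The bounds produced by its proof (see \S\S3--5 of the arXiv version) contain the factor $e^{6\mu}$ with $\mu=7e^\Lam$. For geodesics $\mu$ can be lowered to about $13.1$, and the factor still exceeds $10^{34}$. The theorem has since served as a tool, for instance in \cite{HL21}, but we know of no improvement of its constants.

Our main result determines both functions asymptotically.

\begin{Thm}\label{TT:sharp}
As $\Lam\to\infty$,
\[
 H(\Lam)=\frac{\pi}{4}\,\Lam^2+O(\Lam^{5/3})
\]
and
\[
 K(\Lam)=\frac{\pi\Lam^2}{\log\Lam}\,\bigl(\log\log\Lam-\log\log\log\Lam+O(1)\bigr)\,.
\]
\end{Thm}

Thus the two halves of the Buckley--Herron theorem have different orders of growth. Our proof also gives usable bounds over the whole range of $\Lam$.

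\begin{Thm}\label{TT:explicit}
For every $\Lam\ge1$, $H(\Lam)\le61\Lam^2$ and $K(\Lam)\le35\Lam^2$. In particular, hyperbolic geodesics $[a,b]_h$ and quasihyperbolic geodesics $[a,b]_k$ always satisfy
\[
 \ell_h([a,b]_k)\le61\,h(a,b)\quad\text{and}\quad\ell_k([a,b]_h)\le35\,k(a,b)\,.
\]
\end{Thm}

We do not claim that $61$ and $35$ are optimal, and we do not determine $H(\Lam)$ or $K(\Lam)$ exactly for any single value of $\Lam$.

A path is $\Lam^2$-chordarc precisely when it has a $\Lam$-bi-Lipschitz parametrization. So the best constants for $\Lam$-quasi-geodesics in the bi-Lipschitz sense are $H(\Lam^2)$ and $K(\Lam^2)$. Also, the orders of growth in Theorem~\ref{TT:sharp} are unchanged when $k$ is replaced by a uniformly bi-Lipschitz equivalent metric. This covers the Ferrand and Kulkarni--Pinkall--Thurston metrics considered in \cite{BH20}.

The quadratic growth of $H$ comes entirely from endpoints that are hyperbolically close. At large scales the dependence on $\Lam$ is linear.

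\begin{Thm}\label{TT:rough}
Every quasihyperbolic $\Lam$-chordarc path $\gam$ from $a$ to $b$ satisfies
\[
 \ell_h(\gam)\le\Lam\bigl(46\,h(a,b)+15\bigr)\,.
\]
\end{Thm}

\medskip

Here are the main ideas. Beardon and Pommerenke \cite{BP78} showed that $\lam\del$ is small only deep inside a round annulus that separates the boundary. Buckley and Herron work with the cores of maximal such annuli. They exploit the fact that a chordarc path cannot go far into one and then turn back; they call this the ABC property, and its quasihyperbolic form is due to V\"ais\"al\"a \cite{Vai05}. We use all of these ideas.

The difference is in the accounting. We fix one family of disjoint cores, called tubes, which depends only on $\Om$. It is a Euclidean version of the thick--thin decomposition. We then estimate the length of a path beyond \emph{every} depth in a tube, and integrate over the depth.

The examples explain the shape of the answers. For $H$, the path starts at depth $\pi\Lam/4$ in a cusp. It spends half of its allowed length $\pi\Lam$ leaving the cusp and returning to the antipodal point, and the other half where $\lam\del$ is almost $2$. For $K$, the path visits a long row of punctures. Each visit costs about $2\log\Lam$ in hyperbolic length and yields about $\pi\Lam\log\log\Lam$ in quasihyperbolic length.

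\medskip

Section~\ref{S:Prelims} collects standard estimates and Section~\ref{S:Tools} introduces the tubes. The upper bounds for $K$ are proved in Section~\ref{S:K}. Theorem~\ref{TT:rough} and the upper bounds for $H$ are proved in Section~\ref{S:H}. Section~\ref{S:Ex} gives the matching examples. No result of \cite{BH20} is used in the proofs.

\section{Preliminaries}\label{S:Prelims}

\subsection{General Information}
We put $E:=\C\sm\Om$. Open and closed disks are denoted by $\D(o;r)$ and $\D[o;r]$, and $\D:=\D(0;1)$. All $O$-constants are absolute. For large $\Lam$ we abbreviate
\[
 L:=\log\Lam\,,\qquad L_2:=\log\log\Lam\,,\qquad L_3:=\log\log\log\Lam\,.
\]

\subsection{Paths \& Lengths}
Paths are compact and rectifiable. We write $\ell_g(\gam\cap X)$ for the $g$-length of the part of $\gam$ in $X$. Suppose $\gam$ is $\Lam$-chordarc for $g$ and meets a relatively closed set $X\subset\Om$. If $p$ and $q$ are the first and last points of $\gam$ in $X$, then
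\begin{equation}\label{E:FL}
 \ell_g(\gam\cap X)\le\Lam\,g(p,q)\,.
\end{equation}
The upper bounds all come from applying this to suitable sets $X$.

\subsection{Conformal Metrics}
The Schwarz lemma gives $\lam\del\le2$. For $o\in E$, let $k_o$ be the distance induced on $\C\sm\{o\}$ by $|dz|/|z-o|$. In logarithmic coordinates this is the flat cylinder of circumference $2\pi$ (see \cite{MO86}). Since $\del(z)\le|z-o|$, we have $k_o\le k$.

We need the following lower bound for the hyperbolic metric of a twice punctured plane \cite{Hem79,Jen81}, combined with domain monotonicity. For distinct $o,\xi\in E$ and all $z\in\Om$,
\begin{equation}\label{E:Hempel}
 \lam(z)\,|z-o|\ge\Bigl(\kk+\Bigl|\log\frac{|z-o|}{|\xi-o|}\Bigr|\Bigr)^{-1},\qquad\text{where }\kk:=\frac{\Gamma(1/4)^4}{4\pi^2}=4.3768\ldots.
\end{equation}

The next observation adapts an estimate of Gehring and Palka \cite{GP76}. Let $\rho\,ds$ be a conformal metric with distance $d$. Suppose $\rho\le f\lam$, where $f$ is $1$-Lipschitz for $d$. Then
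\begin{equation}\label{E:Gronwall}
 d(z,z')\le f(z)\bigl(e^{h(z,z')}-1\bigr)\,.
\end{equation}
Indeed, let $y(v)$ be the $\rho$-length of the initial arc, of hyperbolic length $v$, of a hyperbolic geodesic from $z$ to $z'$. Then $y'\le f(z)+y$, and we integrate.

\subsection{Maximal Annuli}
A \emph{gap} is an annulus $A=\{r<|z-o|<R\}\subset\Om$, with $o\in E$ and $0\le r<R\le\infty$, that is maximal among annuli in $\Om$ centered at $o$. The set $\{|z-o|=r\}$ meets $E$, and so does $\{|z-o|=R\}$ when $R<\infty$. Put $m:=\log(R/r)\le\infty$, and for $z\in\Om$ define
\[
 x(z):=\log|z-o|\,,\qquad t_A(z):=\min\{x(z)-\log r,\ \log R-x(z)\}\,.
\]
We call $t_A$ the \emph{depth}. It is finite because $E\ne\{o\}$, it is a concave $1$-Lipschitz function of $x$, and $A=\{t_A>0\}$. For a concentric subannulus $X$, the symbol $\int_X\cdots\,dx$ denotes an integral over the interval $x(X)$.

For $0<t\le m/2$ set
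\[
 \phi(t):=\frac{\pi/m}{\sin(\pi t/m)}\,,\qquad\text{with }\phi(t):=1/t\text{ when }m=\infty\,.
\]
The hyperbolic density of $A$ is $\phi(t_A)/|z-o|$. We apply domain monotonicity, and \eqref{E:Hempel} with $\xi$ on the boundary circle that realizes the depth. At a point $z\in A$ of depth $t$ this gives
\begin{equation}\label{E:gap}
 \frac1{t+\kk}\le\lam(z)\,|z-o|\le\phi(t)\,,\qquad\text{and clearly}\qquad 1-e^{-t}\le\frac{\del(z)}{|z-o|}\le1\,.
\end{equation}
The function $\phi$ is decreasing. Since $u\le\tan u\le4u/\pi$ on $[0,\pi/4]$, we have
\begin{equation}\label{E:phi}
 \phi(t)\le\frac{\pi}{2t}\qquad\text{and}\qquad\int_y^{y'}\phi(t)\,dt\le\log\frac{4y'}{\pi y}\quad(0<y\le y'\le m/2)\,.
\end{equation}
In particular $\lam\del\le\pi/(2t)$ at depth $t$. A circle of depth $t$ centered at $o$ has $h$-diameter at most $\pi\phi(t)$ and $k$-diameter at most $\pi/(1-e^{-t})$.

A path $\gam$ that crosses a concentric subannulus $X$ of $A$ satisfies
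\begin{equation}\label{E:cross}
 \ell_k(\gam\cap X)\ge\int_Xdx\qquad\text{and}\qquad\ell_h(\gam\cap X)\ge\int_X\frac{dx}{t_A+\kk}\,.
\end{equation}
Thus each passage between depths $y$ and $y'$, where $0<y<y'$, has hyperbolic length at least $\log\frac{y'+\kk}{y+\kk}$ inside $\{y<t_A<y'\}$.

\section{Technical Tools}\label{S:Tools}

\subsection{Tubes \& Depth}
The \emph{core} of a gap $A$ is $\{t_A>\log3\}$, and its \emph{cluster} is $E_A:=E\cap\D[o;r]$. For each set that is the cluster of some gap with non-empty core, select one such gap. The cores of the selected gaps are the \emph{tubes}. When a tube $T$ is under discussion, $A,o,x,t_A,\phi$ refer to its gap.

Define $\tau:=t_A$ in each tube, and $\tau:=\log3$ off the tubes. Put
\[
 \kappa:=\kk+\log2<5.08\,.
\]

\begin{lma}\label{L:tubes}
The tubes are pairwise disjoint, so $\tau$ is well defined. Moreover, $\tau$ is $1$-Lipschitz for $k$, and $1/(\lam\del)\le\tau+\kappa$ throughout $\Om$.
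\end{lma}

\begin{proof}
Let $z$ lie in the core of a gap $A$, and put $\rho:=|z-o|$. Then $r<\rho/3$, $R>3\rho$, and $2\rho/3<\del(z)\le\rho$. Points of $E_A$ are at distance less than $4\rho/3$ from $z$, and the other points of $E$ are at distance more than $2\rho$. Hence $E_A=E\cap\D(z;2\del(z))$. So $z$ determines the cluster, and distinct tubes are disjoint.

If $\tau(z)>\tau(z')$, then $z$ lies in a tube, and for its gap $t_A(z')\le\tau(z')$. Therefore $\tau(z)-\tau(z')\le t_A(z)-t_A(z')\le k_o(z,z')\le k(z,z')$.

For the last claim we follow \cite{BP78}. Fix $z$, write $\del=\del(z)$, and choose $\zeta\in E$ with $|z-\zeta|=\del$. Let
\[
 v:=\inf_{\xi\in E\sm\{\zeta\}}\bigl|\log(\del/|\xi-\zeta|)\bigr|\,.
\]
By \eqref{E:Hempel}, $1/(\lam(z)\del)\le\kk+v$. So it suffices to show that $\tau(z)\ge v-\log2$, and we may assume $v>\log6$.

The annulus with center $\zeta$ and radii $\del e^{\pm v}$ lies in $\Om$, and hence in a gap centered at $\zeta$ with non-empty core. Let $A$ be the selected gap with the same cluster. Then $o\in E_A\subset\D[\zeta;\del e^{-v}]$, and $E\sm E_A$ misses $\D(\zeta;\del e^v)$. Consequently
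\[
 r\le2\del e^{-v}\,,\qquad R\ge\del(e^v-e^{-v})\,,\qquad\del\le|z-o|\le\del(1+e^{-v})\,.
\]
Thus $|z-o|/r\ge e^v/2$ and $R/|z-o|\ge e^v-1\ge e^v/2$. This gives $t_A(z)\ge v-\log2>\log3$, as required.
\end{proof}

From the lemma and \eqref{E:Gronwall} we obtain
\begin{equation}\label{E:k le h}
 k(a,b)\le\bigl(\tau(a)+\kappa\bigr)\bigl(e^{h(a,b)}-1\bigr)\,.
\end{equation}
For a tube $T$ and $t>\log3$, we write $T[t]:=\{z\in T:\tau(z)\ge t\}$. This set is closed in $\Om$ and corresponds to an interval of values of $x$.

\subsection{The Forced Part of a Tube}
Fix distinct points $a,b\in\Om$. For a tube $T$, let $I_T$ be the closed interval with endpoints $x(a)$ and $x(b)$. Define
\[
 F_T:=\{z\in T:x(z)\in I_T\}\,,\qquad W_T:=\int_{F_T}dx\,,\qquad\sig_T:=\sup_{F_T}\tau\,,
\]
with $\sig_T:=\log3$ if $F_T$ is empty. Note that $t_A\le\sig_T$ at both $a$ and $b$. Every path from $a$ to $b$ meets each of the concentric circles that make up $F_T$. Since the tubes are disjoint, \eqref{E:cross} gives
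\begin{equation}\label{E:widths}
 \sum_TW_T\le k(a,b)\,.
\end{equation}

The following is our quantitative form of the ABC property.

\begin{lma}\label{L:depth}
Let $\gam$ be a hyperbolic $\Lam$-chordarc path from $a$ to $b$. Let $T$ be a tube, and let $M_T$ be the maximum of $t_A$ on $\gam$. Then
\begin{equation}\label{E:layer}
 \ell_h(\gam\cap T[t])\le\Lam\Bigl(\pi\phi(t)+\int_{F_T\cap T[t]}\phi(\tau)\,dx\Bigr)\qquad\text{for }\log3<t\le M_T\,,
\end{equation}
and
\begin{equation}\label{E:M}
 M_T\le2.2\max\{\sig_T,5\Lam\}\,.
\end{equation}
\end{lma}

\begin{proof}
Let $p$ and $q$ be the first and last points of $\gam$ in $T[t]$. Then $x(p)$ and $x(q)$ are the points of the interval $x(T[t])$ nearest to $x(a)$ and $x(b)$. So either $x(p)=x(q)$, or these numbers are the endpoints of $x(F_T\cap T[t])$. Join $p$ to $q$ by a circular arc and a radial segment. Now \eqref{E:FL} and \eqref{E:gap} give \eqref{E:layer}.

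Put $y:=\max\{\sig_T,5\Lam\}$ and suppose $y<t<M_T$. The integral in \eqref{E:layer} vanishes, while $\gam$ must pass from depth $t$ to depth $M_T$ and back. Hence
\[
 2\log\frac{M_T+\kk}{t+\kk}\le\frac{\pi^2\Lam}{2t}\le\frac{\pi^2}{10}\,.
\]
Let $t\to y$. As $e^{\pi^2/20}<1.639$ and $y\ge5$, we get $M_T\le1.639\,y+0.639\,\kk\le2.2\,y$.
\end{proof}

\section{Length Estimates for Hyperbolic Chordarc Paths}\label{S:K}

Here we prove the upper bounds for $K$ in Theorems~\ref{TT:sharp} and~\ref{TT:explicit}. Let $\gam$ be a hyperbolic $\Lam$-chordarc path from $a$ to $b$, so
\[
 \ell_h(\gam)\le\Lam\,h(a,b)\le2\Lam\,k(a,b)\,.
\]
Fix a threshold $\sig\in[5,5\Lam]$. Call a tube \emph{deep} if $\sig_T>\sig$, and \emph{shallow} otherwise. By \eqref{E:M}, $M_T\le11\Lam$ for each shallow tube. We take $\sig=5\Lam$ for Theorem~\ref{TT:explicit} and $\sig=L$ for Theorem~\ref{TT:sharp}.

\subsection{The Easy Case}
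Suppose some deep tube $T$ has $W_T<\sig_T/2$. Then $\tau\ge\sig_T/2>\log3$ on $F_T$. So $F_T$ stays away from the ends of $T$, which forces $a,b\in F_T$. A $k_o$-geodesic from $a$ to $b$ lies in $F_T$. By \eqref{E:gap} and \eqref{E:phi},
\[
 h(a,b)\le\frac{\pi}{\sig_T}\,k_o(a,b)\le\frac{\pi}{\sig_T}\,k(a,b)\,.
\]
This $k_o$-geodesic misses all other tubes, so their forced parts are empty. Thus \eqref{E:M} gives $\tau\le2.2\max\{\sig_T,5\Lam\}$ along all of $\gam$. By Lemma~\ref{L:tubes},
\[
 \frac{\ell_k(\gam)}{k(a,b)}\le\pi\Lam\,\frac{2.2\max\{\sig_T,5\Lam\}+\kappa}{\sig_T}\le\frac{\pi\Lam(11\Lam+\kappa)}{\sig}\le\frac{51\Lam^2}{\sig}\,.
\]
This suffices for both theorems.

\subsection{The Main Case}
Now assume $\sig_T\le2W_T$ for every deep tube. For any $t_0>\log3$, Lemma~\ref{L:tubes} gives
\begin{equation}\label{E:cake}
 \ell_k(\gam)\le(t_0+\kappa)\,\ell_h(\gam)+\sum_TJ_T\,,\qquad\text{where }J_T:=\int_{t_0}^\infty\ell_h(\gam\cap T[t])\,dt\,.
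\end{equation}
We integrate \eqref{E:layer}, using Fubini's theorem and $\tau\phi(\tau)\le\pi/2$, and find that
\begin{equation}\label{E:J}
 J_T\le\frac{\pi}2\,\Lam W_T+\frac{\pi^2}2\,\Lam\log^+\frac{M_T}{t_0}\,.
\end{equation}

\subsubsection{The explicit bound}
Take $\sig=5\Lam$ and $t_0=11\Lam$. Then $J_T=0$ for shallow tubes. For deep tubes, $M_T/t_0\le\sig_T/(5\Lam)\le2W_T/(5\Lam)$. Since $\log^+u\le u/e$, it follows from \eqref{E:cake}, \eqref{E:J} and \eqref{E:widths} that
\[
 \frac{\ell_k(\gam)}{k(a,b)}\le2\Lam(11\Lam+\kappa)+\frac\pi2\,\Lam+\frac{\pi^2}{5e}\le35\Lam^2\,.
\]

\subsubsection{The sharp bound}
Let $\Lam$ be large, and take
\[
 \sig:=L\,,\qquad t_0:=\Lam/L\,,\qquad t_1:=\Lam L_2/L\,.
\]
The first term in \eqref{E:cake} is $O(\Lam^2/L)\,k(a,b)$. For a deep tube we have $\sig_T>L$, so $\log^+(M_T/t_0)\le\log(11\Lam\sig_T)=O(\sig_T)=O(W_T)$. By \eqref{E:J} and \eqref{E:widths}, the deep tubes contribute $O(\Lam)\,k(a,b)$ in total.

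Let $T$ be shallow with $J_T>0$, so $t_0<M_T\le11\Lam$. Put $B:=\ell_h(\gam\cap T[t_0])$. For $t\in[t_0,M_T]$, the length $\ell_h(\gam\cap T[t])$ is at most $B$, and by \eqref{E:layer} it is at most $\pi\Lam\phi(t)$. Use the first bound for $t\le t_1$ and the second for $t>t_1$. Then \eqref{E:phi} gives
\[
 J_T\le t_1B+\pi\Lam\log\frac{44\Lam}{\pi t_1}\le t_1B+\pi\Lam(L_2-L_3+3)\,.
\]
On the other hand, $\gam$ passes from depth $\sig$ to depth $t_0$ and back, so
\[
 \ell_h(\gam\cap T)\ge B+2\log\frac{t_0+\kk}{\sig+\kk}\ge B+2L-5L_2\,.
\]
Set $Q:=\pi\Lam(L_2-L_3+3)/(2L-5L_2)$. Since $\pi/2>1$, we have $Q\ge t_1$ for large $\Lam$. The last two displays now give $J_T\le Q\,\ell_h(\gam\cap T)$. Hence the shallow tubes contribute at most $Q\,\ell_h(\gam)\le2\Lam Q\,k(a,b)$. Altogether,
\[
 K(\Lam)\le\frac{\pi\Lam^2}{L}\bigl(L_2-L_3+O(1)\bigr)\,.
\]

\section{Length Estimates for Quasihyperbolic Chordarc Paths}\label{S:H}

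In this section $\gam$ is a quasihyperbolic $\Lam$-chordarc path from $a$ to $b$, and $\alpha$ is a hyperbolic geodesic from $a$ to $b$. We put $c:=1/(1-e^{-5})<1.007$ and record that
\begin{equation}\label{E:toll}
 \log\frac{5+\kk}{\log3+\kk}>0.537\,.
\end{equation}

\subsection{Proof of Theorem~\ref{TT:rough}}
A \emph{zone} is a non-empty set of the form $F_T\cap T[5]$. It is a compact round annulus or a circle.

\subsubsection{Counting and ordering the zones}
The geodesic $\alpha$ meets every zone. If $T$ contains a zone, then by \eqref{E:toll} each endpoint of $\alpha$ that is not in $T$ contributes at least $0.537$ to $\ell_h(\alpha\cap T)$. Each endpoint lies in at most one tube. So the number $n$ of zones satisfies $0.537(2n-2)\le h(a,b)$, whence
\begin{equation}\label{E:n}
 n\le1+h(a,b)/1.07\,.
\end{equation}

The complement of a zone in the Riemann sphere consists of two disks, with $a$ in the closure of one and $b$ in the closure of the other. As the zones are disjoint, they are linearly ordered from $a$ to $b$. Label them $Z_1,\dots,Z_n$, and let $S_j$ and $S_j'$ be the boundary circles of $Z_j$ that face $a$ and $b$. Put $S_0':=\{a\}$ and $S_{n+1}:=\{b\}$.

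The complement of the zones has components $U_0,\dots,U_n$, where $U_j$ lies between $Z_j$ and $Z_{j+1}$. The first point $p_j$ of $\gam$ in $\overline{U_j}$ lies on $S_j'$, and the last point $q_j$ lies on $S_{j+1}$. Each boundary circle of a zone has $k$-diameter at most $c\pi$.

\subsubsection{Outside the zones}
Let $\nu_j$ be the number of boundary circles of $U_j$, so $\sum\nu_j=2n$. We claim that
\begin{equation}\label{E:U}
 k(p_j,q_j)\le(11+\kappa)\,\ell_h(\alpha\cap U_j)+c\pi\nu_j\,.
\end{equation}
If $j=0$ and $a\in Z_1$, or if $j=n$ and $b\in Z_n$, then $p_j$ and $q_j$ lie on one boundary circle and \eqref{E:U} is clear. Exclude these two cases. Then a subarc of $\alpha$ joins $S_j'$ to $S_{j+1}$ through $U_j$. By Lemma~\ref{L:tubes}, it suffices to check that $\tau\le11$ on $\alpha\cap U_j$.

Suppose $z\in\alpha\cap U_j$ lies in a tube $T$ and $\tau(z)>11$. Applying \eqref{E:M} to $\alpha$ gives $\sig_T>5$, so $T$ contains a zone. As $z\in T[5]$ is not in this zone, $x(z)\notin I_T$. The interval $x(T[5])$ contains $x(z)$ and meets $I_T$. It therefore contains the endpoint of $I_T$ nearest to $x(z)$, say $x(a)$. Then the zone contains $a$, so it is $Z_1$, and $z\in U_0$. This is an excluded case, and \eqref{E:U} follows.

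By \eqref{E:FL} and $\lam\del\le2$, we have $\ell_h(\gam\cap U_j)\le2\Lam\,k(p_j,q_j)$.

\subsubsection{Inside a zone}
Let $Z$ be a zone and $y\ge5$. The set $Z\cap\{\tau\le y\}$ is a union of at most two closed annuli, possibly circles, of total modulus $W(y)$, say. By \eqref{E:gap}, such an annulus of modulus $W$ has $k$-diameter at most $c(W+\pi)$. So \eqref{E:FL} gives
\[
 \ell_k\bigl(\gam\cap Z\cap\{\tau\le y\}\bigr)\le c\Lam\bigl(W(y)+2\pi\bigr)\,.
\]
In $Z$ we have $\lam\del\le\pi/(2\tau)=\frac\pi2\int_\tau^\infty y^{-2}dy$. Therefore
\begin{align*}
 \ell_h(\gam\cap Z)&\le\frac{\pi c\Lam}{2}\int_5^\infty\frac{W(y)+2\pi}{y^2}\,dy=\frac{\pi c\Lam}{2}\Bigl(\int_Z\frac{dx}{\tau}+\frac{2\pi}5\Bigr)\\
 &\le\Lam\bigl(3\,\ell_h(\alpha\cap Z)+2\bigr)\,.
\end{align*}
The last step uses \eqref{E:cross} and $1/\tau\le(1+\kk/5)/(\tau+\kk)$.

\subsubsection{Adding up}
Summing over all $U_j$ and $Z_j$, and then using \eqref{E:n}, we obtain
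\[
 \ell_h(\gam)\le\Lam\bigl(2(11+\kappa)\,h(a,b)+(4\pi c+2)\,n\bigr)\le\Lam\bigl(46\,h(a,b)+15\bigr)\,.
\]
This proves Theorem~\ref{TT:rough}.\qed

\subsection{Close Endpoints}
Put $\sig:=\min\{\tau(a),\tau(b)\}$. From $\lam\del\le2$ and \eqref{E:k le h} we have the simple bound
\begin{equation}\label{E:simple}
 \ell_h(\gam)\le2\Lam(\sig+\kappa)\bigl(e^{h(a,b)}-1\bigr)\,.
\end{equation}
When $\sig$ is large we can do better, since $\gam$ has far to go before $\lam\del$ can be near $2$.

\begin{lma}\label{L:close}
Suppose $h(a,b)<1$ and $\sig\ge5$. Put $\pi':=\pi/(1-e^{-\sig})$. Then for $0<\theta<1$,
\[
 \ell_h(\gam)\le\Bigl(\frac{\pi'\Lam^2}{4(1-\theta)}+\frac{\pi\Lam}{2\theta}\Bigr)\Bigl(1+\frac\kappa\sig\Bigr)\bigl(e^{h(a,b)}-1\bigr)\,.
\]
\end{lma}

\begin{proof}
By \eqref{E:toll}, $a$ and $b$ lie in the same tube. Let $A$ be its gap, assume $x(a)\le x(b)$, and put $y:=\theta\sig$. The set $\{t_A<y\}$ is the union of $\{x<\log r+y\}$ and $\{x>\log R-y\}$. Let $j\in\{0,1,2\}$ be the number of these two sets that $\gam$ meets, and let $N:=\ell_k(\gam\cap\{t_A<y\})$.

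Suppose $\gam$ meets the first set. The first and last points of $\gam$ in $\{x\le x(a)\}$ lie on the circle through $a$. So $\ell_k(\gam\cap\{x\le x(a)\})\le\pi'\Lam$. At least $2(\sig-y)$ of this length is spent crossing $\{\log r+y<x<\log r+\sig\}$ twice. The second set is handled in the same way. Since also $\ell_k(\gam)\le\Lam\,k(a,b)$, we get
\[
 N\le\Lam u-2j(\sig-y)\,,\qquad\text{where }u:=\min\{k(a,b),j\pi'\}\,.
\]
Now $j\ge u/\pi'$ and $u\le k(a,b)$, so
\[
 N\le\Bigl(\Lam-\frac{2(1-\theta)\sig}{\pi'}\Bigr)^{\!+}k(a,b)\le\frac{\pi'\Lam^2}{8(1-\theta)\sig}\,k(a,b)\,.
\]
The last step is the inequality $\Lam-v\le\Lam^2/(4v)$ for $v>0$.

We have $\lam\del\le2$ everywhere, and $\lam\del\le\pi/(2y)$ where $t_A\ge y$. Hence
\[
 \ell_h(\gam)\le2N+\frac{\pi\Lam}{2y}\,k(a,b)\le\Bigl(\frac{\pi'\Lam^2}{4(1-\theta)}+\frac{\pi\Lam}{2\theta}\Bigr)\frac{k(a,b)}{\sig}\,.
\]
Finally, apply \eqref{E:k le h} at the endpoint where $\tau=\sig$.
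\end{proof}

\subsection{The Upper Bounds for $H$}
If $h(a,b)\ge1$, then Theorem~\ref{TT:rough} gives $\ell_h(\gam)\le61\Lam\,h(a,b)$. If $h(a,b)<1$, then $e^{h(a,b)}-1\le1.72\,h(a,b)$. In that case \eqref{E:simple} gives the constant $35\Lam$ when $\sig\le5$, and Lemma~\ref{L:close} with $\theta=1/2$ gives $17\Lam^2$ when $\sig\ge5$. Thus $H(\Lam)\le61\Lam^2$, and Theorem~\ref{TT:explicit} is proved.

Now let $\Lam$ be large. If $h(a,b)\ge\Lam^{-1/2}$, then Theorem~\ref{TT:rough} gives $\ell_h(\gam)=O(\Lam^{3/2})\,h(a,b)$. The same bound follows from \eqref{E:simple} if $h(a,b)<\Lam^{-1/2}$ and $\sig\le\Lam^{1/2}$. In the remaining case we use Lemma~\ref{L:close} with $\theta=\Lam^{-1/2}$. We conclude that
\[
 H(\Lam)\le\frac\pi4\,\Lam^2+O(\Lam^{3/2})\,.
\]

\section{Examples: End of the Proof of Theorem~\ref{TT:sharp}}\label{S:Ex}

\subsection{Two Constructions}
First we imitate a disk by finitely many punctures, leaving room for a path to enter and leave along the real axis.

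\begin{lma}\label{L:fence}
For $0<\veps<1$ there is a finite set $P\subset\partial\D$, at distance at least $\veps/29$ from the real axis, whose complement has hyperbolic density at least $2(1-\veps)$ throughout $\D$.
\end{lma}

\begin{proof}
Let $n$ be the least even integer with $n\ge56/\veps$, and let $P:=\{z:z^n=-1\}$. Its distance from the real axis is $\sin(\pi/n)\ge2/n\ge\veps/29$. Write $\lam$ for the hyperbolic density of $\C\sm P$.

Given $z\in\partial\D\sm P$, let $o$ be a nearest point of $P$ and let $\xi\in P$ be adjacent to $o$. Then $|z-o|\le d:=|\xi-o|\le2\pi/n$. The function $u\mapsto u(\kk+\log(d/u))$ increases on $(0,d]$. So \eqref{E:Hempel} gives $\lam(z)\ge1/(\kk d)\ge n/28\ge2/\veps$.

Let $\lam_1$ be the hyperbolic density of $\D(0;1+\veps)$. On $\partial\D$ we have $\lam_1\le2/\veps$, and $\lam\to\infty$ at the points of $P$. We now argue as in Ahlfors' lemma \cite{Ahl38}. If $\log(\lam_1/\lam)$ were positive somewhere in $\D$, it would have a positive interior maximum. Its Laplacian there would be $\lam_1^2-\lam^2>0$, which is impossible. Hence $\lam\ge\lam_1\ge2/(1+\veps)\ge2(1-\veps)$ in $\D$.
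\end{proof}

Next we show that extra length can be placed along an arc at will, by means of fine zigzags. Let $\beta$ be an arc in $\Om$ made of finitely many segments and circular arcs. A \emph{weight} on $\beta$ is a function $w\ge1$ that equals $1$ off finitely many disjoint closed segments. We require that $w$ be continuous on each of these segments, and that each lie in the interior of a straight piece of $\beta$.

\begin{lma}\label{L:zigzag}
Let $\rho\,ds$ be the hyperbolic or quasihyperbolic metric, and let $g$ be its distance. Let $w$ be a weight on $\beta$, and put $d\mu:=w\rho\,ds$. Suppose that
\[
 \mu(\beta[z,z'])\le\Lam'g(z,z')\qquad\text{for all }z,z'\in\beta\,.
\]
Then there are paths $\gam_n$ with the same endpoints as $\beta$ that are $(\Lam'+1)$-chordarc for $g$ and satisfy $\int_{\gam_n}f\,ds\to\int_\beta fw\,ds$ for each continuous $f$ on $\Om$.
\end{lma}

\begin{proof}
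Parametrize $\beta$ by Euclidean arclength $v$. Divide each weighted segment into $n$ equal parts. On each part let $y_n$ have derivative $\sqrt{w^2-1}$ and then $-\sqrt{w^2-1}$, switching so that $y_n$ vanishes at both ends. Put $y_n:=0$ elsewhere, and $\gam_n:=\beta+i\beta'y_n$.

Then $\gam_n\to\beta$ uniformly, and $|\gam_n'|=w$ almost everywhere. This proves the claim about integrals. It also shows that $\ell_g(\gam_n|_{[v,v']})/\mu(\beta|_{[v,v']})\to1$ uniformly in $v<v'$. By compactness, it remains to check that
\[
 \liminf_{n\to\infty}\frac{g(\gam_n(v_n),\gam_n(v_n'))}{g(\beta(v_n),\beta(v_n'))}\ge1
\]
whenever $v_n<v_n'$ and both sequences converge.

This is clear if their limits differ. Suppose they have a common limit $v$. For large $n$, either neither point is moved, or both lie on one straight piece and are moved perpendicularly to it. In both cases their Euclidean distance does not decrease. Since $g(z,z')/|z-z'|\to\rho(\beta(v))$ as $z,z'\to\beta(v)$, the inequality follows. We now discard finitely many $\gam_n$.
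\end{proof}

\subsection{The Lower Bound for $H$}
Let $\Lam$ be large. Put $\veps:=\Lam^{-1/3}$ and $N:=\lceil4\pi/\veps\rceil$, and take $P$ from Lemma~\ref{L:fence}. Define
\[
 \Om:=\C\sm\Bigl(\{0\}\cup\bigcup_{j=1}^N4^j\bigl(1+\tfrac12P\bigr)\Bigr)\,,\qquad X:=\bigcup_{j=1}^N\bigl[4^j,\,4^j(1+\tfrac12\veps)\bigr]\,.
\]
The disks $\D(4^j;4^j/2)$ are disjoint and lie in $\Om$. By Lemma~\ref{L:fence} and domain monotonicity, $\lam\del\ge2(1-\veps)^2$ on $X$. Also $m:=\int_Xds/|z|=N\log(1+\veps/2)\ge\pi$.

Let $\sig:=\pi\Lam/4$, $a:=e^{-\sig}$ and $b:=-e^{-\sig}$. Since $\D\sm\{0\}\subset\Om$, we have
\[
 h(a,b)\le\pi/\sig=4/\Lam\,.
\]
Let $\beta$ run along the real axis from $a$ to $4^{N+1}$, then along the upper half of $\{|z|=4^{N+1}\}$, and then along the real axis to $b$. On $\beta$ we have $|z|/\del(z)=O(1/\veps)$, and $\del(z)=|z|$ where $|z|\le1$. Thus $\ell_k(\beta)=2\sig+O(\veps^{-2})$. Choose the weight so that
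\[
 d\mu=\frac{ds}{\del}+\frac{\pi\Lam}{2m}\,\mathbf 1_X\,\frac{ds}{|z|}\,.
\]
Then $\mu(\beta)=\pi\Lam+O(\Lam^{2/3})$.

If $z$ and $z'$ lie on opposite real segments of $\beta$, then $k(z,z')\ge k_0(z,z')\ge\pi$. Otherwise $\beta[z,z']$ consists of at most one radial segment and one circular arc, and
\[
 \mu(\beta[z,z'])\le\bigl(\Lam/2+O(1/\veps)\bigr)\,k_0(z,z')\le\Lam\,k(z,z')\,.
\]
So Lemma~\ref{L:zigzag} applies to $k$ with $\Lam'=\Lam+O(\Lam^{2/3})$. The resulting paths satisfy
\[
 \lim_n\ell_h(\gam_n)=\int_\beta\lam\del\,d\mu\ge(1-\veps)^2\pi\Lam\,.
\]
Hence $H(\Lam+O(\Lam^{2/3}))\ge(1-\veps)^2\pi\Lam^2/4$. As $H$ is non-decreasing, it follows that
\[
 H(\Lam)\ge\frac\pi4\,\Lam^2-O(\Lam^{5/3})\,.
\]

\subsection{The Lower Bound for $K$}
Let $\Lam$ be large. Put $\veps:=1/L$, take $P$ from Lemma~\ref{L:fence}, and define
\[
 \Om:=\C\sm\bigl(P\cup\{3,4,5,\dots\}\bigr)\,,\qquad a:=\veps\,,\qquad b:=-\veps\,.
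\]
Then $k(a,b)\le2\veps/(1-\veps)$. Set
\[
 d:=4\veps(1-\veps)\,,\qquad t_1:=\frac{\Lam L_2}{L}\,,\qquad N:=\Bigl\lfloor\frac{d\Lam}{2L+4L/L_2}\Bigr\rfloor\,.
\]
Note that $N$ has order $\Lam/L^2$. Near a puncture $j\ge3$ we use the depth $t:=-\log|z-j|$. For $t>0$, \eqref{E:Hempel} and the inclusion $\D(j;1)\sm\{j\}\subset\Om$ give
\begin{equation}\label{E:cusp}
 \frac1{t+\kk}\le\lam(z)\,|z-j|\le\frac1t\,.
\end{equation}

\subsubsection{The weighted arc}
Let $\beta$ run along the real axis from $a$ to $N+\frac52$, passing each puncture $j=3,\dots,N+2$ on the upper semicircle of depth $\Lam+1$. It then continues along segments through $N+\frac52+2i$, $-2+2i$ and $-2$ to $b$.

On both sides of each of these $N$ punctures, choose the weight so that
\[
 d\mu=\frac{\pi\Lam}{2t^2}\,|dt|\qquad\text{for }t_1\le t\le\Lam\,,
\]
and let $d\mu=\lam\,ds$ elsewhere. By \eqref{E:cusp}, $1\le w=O(L)$.

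For $1\le y\le\Lam+1$, let $\mu_y$ be the mass at depth at least $y$ near one puncture. Since $1/t\le\pi\Lam/(2t^2)$ for $t\le\Lam+1$,
\begin{equation}\label{E:mass}
 \mu_y\le\int_y^{\Lam+1}\frac{\pi\Lam}{t^2}\,dt+\frac{\pi}{\Lam+1}\le\frac{\pi\Lam}y\,.
\end{equation}
Also
\begin{equation}\label{E:mass1}
 \mu_1\le2\log t_1+\mu_{t_1}\le2L+\pi L/L_2\,.
\end{equation}
The rest of $\beta$ has Euclidean length $O(N)$. On it, $\lam\le2/\del$ is $O(1/\veps)$ in $\D(0;2)$ and $O(1)$ elsewhere. So its mass is $O(N)$. As $4>\pi$ and $L/L_2\to\infty$, we conclude that
\begin{equation}\label{E:total}
 \mu(\beta)\le N(2L+4L/L_2)\le d\Lam\,.
\end{equation}

\subsubsection{The chordarc condition}
We claim that for all $z,z'\in\beta$,
\begin{equation}\label{E:claim}
 \mu(\beta[z,z'])\le\Lam'h(z,z')\,,\qquad\text{where }\Lam':=e^{4\veps}\bigl(1+\kk\Lam^{-1/2}\bigr)\Lam\,.
\end{equation}
By \eqref{E:total} we may assume that $h(z,z')<d<4\veps$.

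Each point of $\Om$ within distance $1$ of $\beta$ is within distance $7$ of some integer $j\ge3$. By \eqref{E:Hempel}, with $o=j$ and $\xi=j+1$, $\lam$ is bounded below there by an absolute constant. Hence $|z-z'|=O(h(z,z'))$, and in particular $|z-z'|<1/100$. There are three cases.

\smallskip\noindent(a) \emph{The points lie near $0$, on opposite sides of it.} Lemma~\ref{L:fence} gives $h(z,z')\ge2(1-\veps)|z-z'|\ge d$. So this case does not occur.

\smallskip\noindent(b) \emph{Both points lie in one disk $\D[j;1/e]$, where $3\le j\le N+2$.} Let $t\ge1$ be the smaller of their depths. Then $\beta[z,z']$ has depth at least $t$ throughout. By \eqref{E:Hempel} and \eqref{E:Gronwall},
\begin{equation}\label{E:kj}
 k_j(z,z')\le e^{4\veps}(t+\kk)\,h(z,z')\,.
\end{equation}
Suppose first that $\beta[z,z']$ consists of at most one radial segment and one circular arc. Its hyperbolic length is then at most $2k_j(z,z')/t$. So its mass is $O(L)\,h(z,z')$, and \eqref{E:claim} holds.

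Otherwise $z$ and $z'$ lie on opposite radial segments, and $k_j(z,z')\ge\pi$. If $t\ge\Lam^{1/2}$, then \eqref{E:mass} and \eqref{E:kj} give
\[
 \mu(\beta[z,z'])\le\frac{\pi\Lam}t\le e^{4\veps}\Bigl(1+\frac\kk t\Bigr)\Lam\,h(z,z')\le\Lam'h(z,z')\,.
\]
If $t<\Lam^{1/2}$, then \eqref{E:mass1} and \eqref{E:kj} give $\mu(\beta[z,z'])=O(L\Lam^{1/2})\,h(z,z')$, which also suffices.

\smallskip\noindent(c) \emph{All other pairs.} Now $\beta[z,z']$ is a segment or two perpendicular segments, at distance at least $1/3$ from the punctures $j\ge3$. On it $w=1$ and $\lam=O(1/\veps)$. So its mass is $O(L)\,|z-z'|=O(L)\,h(z,z')$.

\smallskip
This proves \eqref{E:claim}.

\subsubsection{The quasihyperbolic length}
Apply Lemma~\ref{L:zigzag} to $h$. By \eqref{E:cusp}, $1/(\lam\del)\ge t$ on the weighted segments. Therefore
\[
 \lim_n\ell_k(\gam_n)=\int_\beta\frac{d\mu}{\lam\del}\ge2N\int_{t_1}^\Lam\frac{\pi\Lam}{2t}\,dt=\pi N\Lam\,(L_2-L_3)\,.
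\]
Moreover $N/k(a,b)\ge(\Lam/L)\bigl(1-O(1/L_2)\bigr)$, so
\[
 K(\Lam'+1)\ge\frac{\pi\Lam^2}{L}\bigl(L_2-L_3-O(1)\bigr)\,.
\]
Here $\Lam'+1=(1+O(1/L))\Lam$. Changing $\Lam$ by such a factor affects only the $O(1)$ term on the right. As $K$ is non-decreasing, the same lower bound holds for $K(\Lam)$. Together with Sections~\ref{S:K} and~\ref{S:H}, this completes the proof of Theorem~\ref{TT:sharp}.\qed

\end{document}
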